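\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of the sharp boundary for SURE-based admissibility
under unknown scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Maruyama and Strawderman which separates
quasi-admissible from quasi-inadmissible shrinkage estimators of a Normal mean
vector when the scale is unknown. A quadratic change of the unknown function
removes the derivative of the shrinkage function from the differential inequality
given by Stein's unbiased risk estimate (SURE). The inequality then has a nonzero
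solution exactly when one explicit integral converges, and both halves of the
theorem follow by comparison with $\int^\infty dw/\{w(\log w)^b\}$.
The proof dispenses with three of the four original regularity assumptions and
also decides the case on the boundary.
\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose we observe independent
\[
 X\sim N_p(\theta,\sigma^2I_p),\qquad S\sim\sigma^2\chi^2_n,
 \qquad p\geq3,\ n\geq3,
\]
and know neither $\theta$ nor $\sigma^2$. An estimate $\delta$ of $\theta$ incurs
the loss $\|\delta-\theta\|^2/\sigma^2$. This note concerns the estimators
\[
 \delta_\phi(X,S)=\{1-\phi(W)/W\}X,\qquad W=\|X\|^2/S,
\]
and the question of whether SURE can detect an improvement on $\delta_\phi$.

For known $\sigma^2$, the corresponding question was studied by
\cite{Brown-1988}, and admissibility itself by \cite{Brown-1971}; see also
\cite{Rukhin-1995}. Theorem 2.1 of \cite{Maruyama-2007}, which follows
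\cite{Brown-1988}, derives an integral condition for quasi-admissibility by
introducing an integrating factor and integrating the derivative of a reciprocal.
We borrow both devices.

For unknown $\sigma^2$, \cite{MS-2016} located the boundary between
quasi-admissibility and quasi-inadmissibility in their Theorem 2.1. Their proof
first determines the sign of a solution of the differential inequality, in three
steps. It then treats bounded and unbounded $\phi$ separately, and divides the
bounded case into four according to the tail of the solution. We know of no
shorter proof of the whole theorem. Later work
\citep{MS-2020,MS-2021,MS-2023} established admissibility, among equivariant
estimators or among all estimators, for certain generalized Bayes rules.
\cite{MKS-2023} give an account of these developments.

Throughout, let
\[
 c=\frac{p-2}{n+2},\qquad a=1+c,\qquad k=\frac{n+2}{2},\qquad
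 \beta_\star=\frac{a}{k}=\frac{2(p+n)}{(n+2)^2},
\]
and
\begin{equation}\label{eq:D}
 D_\phi(w)=\frac{\{\phi(w)-2c\}\phi(w)}{w}-\frac{2}{k}\phi'(w)\{1+\phi(w)\}.
\end{equation}
As in \cite{MS-2016}, $\varPhi$ consists of the functions $\phi$ that are
absolutely continuous (on compact subintervals of $[0,\infty)$) and for which
every term of $D_\phi(W)$ is integrable for all $(\theta,\sigma^2)$. The terms in
question are $\phi^2/w$, $\phi/w$, $\phi'$ and $\phi\phi'$.
For $\phi\in\varPhi$, the Normal and chi-square identities of \cite{Stein-1981}
and \cite{Efron-Morris-1976} give the standard risk formula
\begin{equation}\label{eq:sure}
 R(\{\theta,\sigma^2\},\delta_\phi)=p+(n+2)E[D_\phi(W)].
\end{equation}
Thus $\delta_{\phi+g}$ is compared with $\delta_\phi$ through
\[
 \Delta(w)=D_\phi(w)-D_{\phi+g}(w).
\]

\begin{definition}[\citealp{MS-2016}]\label{def:quasi}
Call $g\in\varPhi$ a \emph{solution} if $\Delta\geq0$.
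\begin{enumerate}
\item $\delta_\phi$ is \emph{quasi-admissible} if $g\equiv0$ is the only solution.
\item $\delta_\phi$ is \emph{quasi-inadmissible} if some solution has no zero in
some open interval.
\end{enumerate}
\end{definition}
It will not matter whether $\Delta\geq0$ is required almost everywhere or wherever
the derivatives exist. We rule out solutions in the first sense and construct
solutions in the second.

Our only assumption on $\phi\in\varPhi$ is
\begin{description}
\item[A1] $\phi(0)=0$ and $\phi\geq0$.
\end{description}
\cite{MS-2016} impose A1 together with three more assumptions, A2--A4. These
restrict the local extrema of $\phi$, the discontinuities of $\phi'$, and the
behavior of $w\phi'/\phi$ at infinity. Under A1--A4, they compare the tail of
$\phi$ with
\begin{equation}\label{eq:phib}
 \phi_b(w)=\frac{p-2}{n+2}-b\,\frac{\beta_\star}{\log w}
\end{equation}
and prove the following.
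\begin{description}
\item[Quasi-admissibility:] $\delta_\phi$ is quasi-admissible if, for some $b<1$,
$\phi\geq\phi_b$ for all large $w$.
\item[Quasi-inadmissibility:] $\delta_\phi$ is quasi-inadmissible, and
inadmissible, if, for some $b>1$, $\phi\leq\phi_b$ for all large $w$.
\end{description}

In Section \ref{sec:main} we prove both statements under A1 alone, with $b=1$
allowed in the first. The obstacle to the known variance argument is the term
$\phi\phi'$ in \eqref{eq:D}, which puts $gg'$ into $\Delta$. We remove it by taking
$(1+\phi)g+g^2/2$ as the unknown function. Section \ref{sec:Bayes}, which is not
needed for the proof, evaluates the resulting integral test for generalized Bayes
estimators, and Section \ref{sec:cr} concludes. The three lemmas are proved in
Appendix \ref{sec:AP}. The only result quoted in the proof is \eqref{eq:sure}, and
it serves only to pass from quasi-inadmissibility to inadmissibility.

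\section{Quasi-admissibility}\label{sec:main}
Fix $\phi\in\varPhi$ satisfying A1, and put
\begin{equation}\label{eq:m}
 u=1+\phi,\qquad
 m(w)=\exp\left\{k\int_1^w\left(1-\frac{a}{u(s)}\right)\frac{ds}{s}\right\},\qquad
 I=\int_1^\infty\frac{m(w)}{w}\,dw.
\end{equation}
Then $u\geq1$, and $m$ is a positive $C^1$ function on $(0,\infty)$ with
\begin{equation}\label{eq:mprime}
 wm'=k(1-a/u)\,m .
\end{equation}
To a perturbation $g$ we attach the function
\begin{equation}\label{eq:y}
 y=ug+\frac{g^2}{2}=\frac{(u+g)^2-u^2}{2}.
\end{equation}
The first lemma writes $\Delta$ in two ways, neither of which contains $\phi'$.

\begin{lemma}\label{lem:id}
At every $w>0$ where $\phi$ and $g$ are differentiable,
\begin{align}
 \frac{k}{2}\,w\Delta&=wy'-k(y-ag)\label{eq:id1}\\
 &=wm\left(\frac{y}{m}\right)'-\frac{ka\,g^2}{2u}.\label{eq:id2}
\end{align}
\end{lemma}
\begin{proof}
See Section \ref{sec:ap1}.
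\end{proof}

For a nonzero solution, \eqref{eq:id2} forces $y$ to become positive, and
\eqref{eq:id1} forces it to stay bounded.

\begin{lemma}\label{lem:bound}
If $g\not\equiv0$ is a solution, there is $w_0\geq1$ such that
$0<y(w)\leq2a^2$ for all $w\geq w_0$.
\end{lemma}
\begin{proof}
See Section \ref{sec:ap2}.
\end{proof}

The third lemma is the integral test.

\begin{lemma}\label{lem:test}\mbox{}
\begin{enumerate}
\item If there is a solution $g\not\equiv0$, then $I<\infty$.
\item If $I<\infty$, there is a solution $g$ such that $\phi+g\in\varPhi$, $g=0$ on
$[0,1]$, and $g>0$ and $\Delta>0$ on $(1,\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Section \ref{sec:ap3}.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\phi\in\varPhi$ satisfy A1.
\begin{enumerate}
\item {\rm[quasi-admissibility]} If, for some $b\leq1$ and some $w_*$,
\[
 \phi(w)\geq\frac{p-2}{n+2}-b\,\frac{\beta_\star}{\log w}
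 \quad\text{for all }w\geq w_*,
\]
then $\delta_\phi$ is quasi-admissible.
\item {\rm[quasi-inadmissibility]} If, for some $b>1$ and some $w_*$,
\[
 \phi(w)\leq\frac{p-2}{n+2}-b\,\frac{\beta_\star}{\log w}
 \quad\text{for all }w\geq w_*,
\]
then $\delta_\phi$ is quasi-inadmissible and inadmissible.
\end{enumerate}
\end{thm}
\begin{proof}
For large $w$ we have $1+\phi_b=a\{1-b/(k\log w)\}>0$, so
\[
 k\left(1-\frac{a}{1+\phi_b}\right)=-\frac{b}{\log w-b/k}=\frac{wm_b'}{m_b},
 \qquad\text{where }m_b(w)=(\log w-b/k)^{-b}.
\]
The function $1-a/(1+x)$ increases in $x>-1$. By \eqref{eq:mprime}, the positive
ratio $m/m_b$ is therefore eventually nondecreasing in Part 1 and eventually
nonincreasing in Part 2. Also, $\int^\infty m_b(w)\,dw/w$ diverges exactly when
$b\leq1$.

[Part 1] Here $I=\infty$, so Part 1 of Lemma \ref{lem:test} excludes every nonzero
solution.

[Part 2] Here $I<\infty$, so Part 2 of Lemma \ref{lem:test} supplies a solution $g$
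that is positive on $(1,\infty)$. By \eqref{eq:sure}, the risk of $\delta_\phi$
exceeds that of $\delta_{\phi+g}$ by $(n+2)E[\Delta(W)]>0$ at every
$(\theta,\sigma^2)$.
\end{proof}

\begin{remark}
Lemma \ref{lem:test} classifies every $\phi\in\varPhi$ satisfying A1, including
those that cross the curves \eqref{eq:phib} infinitely often:
$\delta_\phi$ is quasi-admissible if $I=\infty$, and quasi-inadmissible if
$I<\infty$. The restriction $n\geq3$ plays no role in this section or in the
Appendix.
\end{remark}

\section{Generalized Bayes estimators}\label{sec:Bayes}
Let $q=ka=(p+n)/2$. For a finite nonzero measure $\nu$ on $(0,1)$, put
\[
 M(w)=\int(1+w\lambda)^{-q}\,\nu(d\lambda),\qquad
 N(w)=\int(1+w\lambda)^{-q-1}\,\nu(d\lambda),\qquad \phi=\frac{M}{N}-1.
\]
The generalized Bayes estimators in Section 3.2 of \cite{MS-2016} are
$\delta_\phi$ with $\phi$ of this form.

We have $0\leq\phi\leq w$, $|M'|\leq qN$ and $|N'|\leq(q+1)N/(1+w)$, whence
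$|\phi'|\leq2q+1$. Since $E[W]<\infty$ for $n\geq3$, $\phi$ belongs to $\varPhi$,
and it satisfies A1. From $wM'=-q(M-N)$ and \eqref{eq:mprime},
\[
 \frac{wm'}{m}=k-\frac{qN}{M}=1-\frac p2-\frac{wM'}{M},
 \qquad\text{so}\qquad m(w)=\frac{M(1)}{w^{p/2-1}M(w)}.
\]
By Lemma \ref{lem:test}, $\delta_\phi$ is quasi-admissible if and only if
\[
 \int_1^\infty\frac{dw}{w^{p/2}M(w)}=\infty.
\]
This has the same form as the known variance condition at infinity in Theorem 2.1
of \cite{Maruyama-2007}, with $M$ in place of the marginal density.

\section{Concluding remark}\label{sec:cr}
The boundary of \cite{MS-2016} is the point at which the integral $I$ passes from
divergence to convergence. Their constant $\beta_\star=a/k$ is the one for which
the tail $\phi_b$ produces a weight $m$ of order $(\log w)^{-b}$. Our argument
concerns only the differential inequality, and makes no claim that a
quasi-admissible estimator is admissible.

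\appendix
\section{Proofs}\label{sec:AP}
Inequalities between derivatives in Sections \ref{sec:ap2} and \ref{sec:ap31} hold
almost everywhere. They may be integrated because the functions involved are
locally absolutely continuous.

\subsection{Proof of Lemma \ref{lem:id}}\label{sec:ap1}
In terms of $u$, \eqref{eq:D} reads
\[
 D_\phi=\frac{(u-a)^2-c^2}{w}-\frac{(u^2)'}{k}.
\]
Replacing $u$ by $u+g$ increases $u^2$ by $2y$ and $(u-a)^2$ by $2(y-ag)$. This
gives \eqref{eq:id1}. Substituting $g=(y-g^2/2)/u$ into \eqref{eq:id1} gives
$wy'-k(1-a/u)y-ka\,g^2/(2u)$, which equals \eqref{eq:id2} by \eqref{eq:mprime}.
\qed

\subsection{Proof of Lemma \ref{lem:bound}}\label{sec:ap2}
As $w\to0$, $y$ stays bounded, while $m\to\infty$ because $u(0)=1<a$. Hence
$y/m\to0$. By \eqref{eq:id2}, $y/m$ is nondecreasing, and it is strictly increasing
on any interval where $g$ has no zero. Such an interval exists, so $y>0$ on some
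half-line $[w_0,\infty)$ with $w_0\geq1$.

On this half-line put $r=\sqrt{2y}$. Since $r^2=2ug+g^2$, we have $g\leq r$,
whatever the sign of $g$. So \eqref{eq:id1} gives $wrr'\geq k(r^2/2-ar)$, that is,
\[
 \bigl\{w^{-k/2}(r-2a)\bigr\}'\geq0.
\]
If $r>2a$ at one point, it follows that $y\geq Cw^k$ for some $C>0$ and all large
$w$.

Such growth is excluded by the tail of $W$, as in Lemma 2.2 of \cite{MS-2016}.
At $\theta=0$ the density of $W$ is proportional to
$w^{p/2-1}(1+w)^{-(p+n)/2}$, which is asymptotic to $w^{-k}$. We also have
$y\leq1+\phi^2+g^2$, and both $E[\phi(W)^2/W]$ and $E[g(W)^2/W]$ are finite. Thus
\[
 \int_{w_0}^\infty\frac{y(w)}{w^{k+1}}\,dw<\infty,
\]
which is incompatible with $y\geq Cw^k$. Therefore $r\leq2a$, that is,
$y\leq2a^2$.
\qed

\subsection{Proof of Lemma \ref{lem:test}}\label{sec:ap3}
\subsubsection{Part 1}\label{sec:ap31}
We work on the half-line $[w_0,\infty)$ of Lemma \ref{lem:bound}, where $y>0$ and
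so $g\neq0$. There $|u+g|=\sqrt{u^2+2y}\leq u+2a$, and hence
\[
 \left|\frac yg\right|=\frac{|u+(u+g)|}{2}\leq u+a\leq2au.
\]
By \eqref{eq:id2},
\[
 -\left(\frac my\right)'=\frac{m^2}{y^2}\left(\frac ym\right)'
 \geq\frac{ka\,m}{2uw}\,\frac{g^2}{y^2}\geq\frac{k}{8a}\,\frac{m}{u^3w}.
\]
So the positive function $m/y$ is decreasing. Consequently $m\leq2a^2\,m/y$ is
bounded, and
\begin{equation}\label{eq:u3}
 \int_{w_0}^\infty\frac{m}{u^3w}\,dw\leq\frac{8a}{k}\,\frac{m(w_0)}{y(w_0)}<\infty.
\end{equation}
For $x\geq0$ we have $1\leq x^3+3(1-x)$, the difference being $(x-1)^2(x+2)$.
Take $x=a/u$, multiply by $m/w$ and use \eqref{eq:mprime} to get
\[
 \frac mw\leq\frac{a^3m}{u^3w}+\frac3k\,m'.
\]
The integral of the right side over $[w_0,w]$ stays bounded as $w\to\infty$, by
\eqref{eq:u3} and the boundedness of $m$. Hence $I<\infty$.
\qed

\subsubsection{Part 2}
Let $J(w)=\int_1^w m(s)\,ds/s$ and $\epsilon=4/(kaI^3)$. Define
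\[
 y=\begin{cases}0,&0\leq w\leq1,\\ \epsilon\,mJ^2,&w>1,\end{cases}
 \qquad\qquad g=\sqrt{u^2+2y}-u.
\]
Then $y$ is $C^1$, so $g$ is locally absolutely continuous and is differentiable
wherever $\phi$ is. Relation \eqref{eq:y} holds, and it shows that $0\leq g\leq y$.
On $[0,1]$ we have $g=0$ and $\Delta=0$. On $(1,\infty)$ we have $g>0$ and
$0<J<I$, and \eqref{eq:id2} gives
\[
 \frac k2\,w\Delta\geq2\epsilon m^2J-\frac{ka}{2}\,\epsilon^2m^2J^4
 =2\epsilon m^2J\left(1-\frac{J^3}{I^3}\right)>0.
\]

It remains to check integrability. By \eqref{eq:mprime}, $|m'|\leq ka\,m/w$, so
$m\leq1+kaI$ on $[1,\infty)$. It follows that $y$, $y'$ and $g$ are bounded.
Differentiating \eqref{eq:y} gives
\[
 (u+g)g'=y'-g\phi',\qquad (u+g)(\phi+g)'=y'+u\phi'.
\]
The first equation shows that $|g'|\leq|y'|+|\phi'|$. The second shows that
$|(\phi+g)'|$ and $|(\phi+g)(\phi+g)'|$ are at most $|y'|+u|\phi'|$. These bounds
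are integrable because $\phi\in\varPhi$. Since $g$ is bounded and vanishes on
$[0,1]$, the functions $g/w$ and $g^2/w$ are bounded as well. Hence both $g$ and
$\phi+g$ belong to $\varPhi$.
\qed

\begin{thebibliography}{99}

\bibitem[Brown(1971)]{Brown-1971}
Brown, L.~D. (1971). Admissible estimators, recurrent diffusions, and insoluble
boundary value problems. \emph{Ann. Math. Statist.} \textbf{42} 855--903.

\bibitem[Brown(1988)]{Brown-1988}
Brown, L.~D. (1988). The differential inequality of a statistical estimation
problem. In \emph{Statistical Decision Theory and Related Topics IV}, Vol.~1,
299--324. Springer, New York.

\bibitem[Efron and Morris(1976)]{Efron-Morris-1976}
Efron, B. and Morris, C. (1976). Families of minimax estimators of the mean of a
multivariate normal distribution. \emph{Ann. Statist.} \textbf{4} 11--21.

\bibitem[Maruyama(2007)]{Maruyama-2007}
Maruyama, Y. (2007). Some notes on improving upon the James-Stein estimator.
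arXiv:math/0701206.

\bibitem[Maruyama, Kubokawa and Strawderman(2023)]{MKS-2023}
Maruyama, Y., Kubokawa, T. and Strawderman, W.~E. (2023).
\emph{Stein Estimation}. Springer, Singapore.

\bibitem[Maruyama and Strawderman(2016)]{MS-2016}
Maruyama, Y. and Strawderman, W.~E. (2016). A sharp boundary for SURE-based
admissibility for the Normal means problem under unknown scale. arXiv:1609.03241.

\bibitem[Maruyama and Strawderman(2020)]{MS-2020}
Maruyama, Y. and Strawderman, W.~E. (2020). Admissible Bayes equivariant
estimation of location vectors for spherically symmetric distributions with
unknown scale. \emph{Ann. Statist.} \textbf{48} 1052--1071.

\bibitem[Maruyama and Strawderman(2021)]{MS-2021}
Maruyama, Y. and Strawderman, W.~E. (2021). Admissible estimators of a
multivariate normal mean vector when the scale is unknown.
\emph{Biometrika} \textbf{108} 997--1003.

\bibitem[Maruyama and Strawderman(2023)]{MS-2023}
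Maruyama, Y. and Strawderman, W.~E. (2023). On admissible estimation of a mean
vector when the scale is unknown. \emph{Bernoulli} \textbf{29}, no.~1.
arXiv:2102.12079.

\bibitem[Rukhin(1995)]{Rukhin-1995}
Rukhin, A.~L. (1995). Admissibility: survey of a concept in progress.
\emph{Internat. Statist. Rev.} \textbf{63} 95--115.

\bibitem[Stein(1981)]{Stein-1981}
Stein, C.~M. (1981). Estimation of the mean of a multivariate normal distribution.
\emph{Ann. Statist.} \textbf{9} 1135--1151.

\end{thebibliography}

\end{document}
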